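\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}

\title{Existence and non-existence of large Sidon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Trautmann, Manganiello, Braun and Rosenthal on cyclic orbit codes predicts that $\fqn$ contains a $k$-dimensional Sidon space whenever $n\geq 2k$. It is known to hold for $q\geq 3$ and $n$ even, and to fail for $(q,n,k)=(2,8,4)$.
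We prove that $\F_{2^{2k}}$ contains no $k$-dimensional Sidon space for any $k\geq 4$, which completes the solution of the existence problem for $n=2k$.
We then show that the conjecture remains false for $n>2k$ and over large fields: if $q>144$, then $\F_{q^{11}}$ contains no Sidon space of dimension five.
In the opposite direction, for $q$ odd and $5\mid n$ we construct Sidon spaces of dimension $2n/5$, whereas the earlier families for odd $n$ reach $n/3$.
\end{abstract}

{\textbf{Keywords}: Sidon space; cyclic subspace code; lacunary polynomial; quadratic form}\\

{\textbf{MSC2020}: Primary 11T99; 11T06. Secondary 11T71; 51E20.}

\section{Introduction}

Sidon spaces first appeared in the work of Bachoc, Serra and Z\'emor \cite{BSZ} on Vosper's Theorem for field extensions. An $\fq$-subspace $V$ of $\fqn$ is a \textbf{Sidon space} when every equality $ab=cd$ among nonzero elements of $V$ forces
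\[\{a\fq,b\fq\}=\{c\fq,d\fq\}.\]
This property passes to subspaces, so the basic question is how large a Sidon space can be. Let $V^2$ be the $\fq$-span of the products of two elements of $V$. By \cite[Theorem 18]{BSZ}, a Sidon space of dimension $k\geq 3$ satisfies $\dim_{\fq}(V^2)\geq 2k$, and so $n\geq 2k$.

The same question arises in network coding. Write $\G_q(n,k)$ for the set of all $\fq$-subspaces of $\fqn$ of dimension $k$, with the distance $d(U,V)=2k-2\dim_{\fq}(U\cap V)$. The \textbf{cyclic orbit code} generated by $V$ is $\mathrm{Orb}(V)=\{\alpha V\colon \alpha\in\fqn^*\}$, and it is \textbf{full-length} if it has $\frac{q^n-1}{q-1}$ elements. Roth, Raviv and Tamo related the two notions as follows.

\begin{theorem}\cite[Lemma 34]{RRT}\label{thm:codes}
A subspace $V\in\G_q(n,k)$, with $k\geq 2$, is a Sidon space exactly when $\mathrm{Orb}(V)$ is full-length and has minimum distance $2k-2$.
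\end{theorem}

Hence a conjecture of Trautmann, Manganiello, Braun and Rosenthal on orbit codes takes the following form.

\begin{conjecture}\cite[Section IV.D]{TMBR}\label{conj}
For every prime power $q$ and all $k\geq 3$ and $n\geq 2k$, there is a Sidon space in $\G_q(n,k)$.
\end{conjecture}

By \cite[Theorems 12, 16 and 19]{RRT}, the conjecture holds in three ranges:
\begin{enumerate}
\item $q\geq 3$ and $n$ is even;
\item $k$ is at most the largest divisor of $n$ smaller than $n/2$;
\item $k\leq (n-2)/4$.
\end{enumerate}
It fails for $(q,n,k)=(2,8,4)$, see \cite[Example 4.9]{GMT}, and it is sometimes stated for $n>2k$ only, as in \cite[Conjecture 2.4]{LLM}. The case $q=2$, $n=2k$ is recorded as largely open in \cite{CGPZ}. To the best of our knowledge, no counterexample with $q>2$ or with $n>2k$ was known, and no infinite family with $n$ odd had $k>n/3$.

The examples behind the first two ranges have the shape
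\[V_{U,\gamma}=\{u+v\gamma\colon (u,v)\in U\},\]
where $U$ is an $\fq$-subspace of $\fqk^2$ and $\fqn=\fqk(\gamma)$. Castello, Polverino, Santonastaso and Zullo \cite{CPSZ} studied these subspaces systematically. For $n/k>2$ they characterized the Sidon ones by a condition on $U$ alone \cite[Theorem 3.4]{CPSZ}. For $n=2k$, where every subspace has this shape, the answer depends on $\gamma$. They determined it when $U$ is the graph of a monomial $x^{q^s}$ with $\gcd(s,k)=1$: one gets a Sidon space exactly when the norm of $\gamma$ over $\fq$ differs from $1$ \cite[Theorem 4.5]{CPSZ}. In particular, these monomials never work for $q=2$.

In this paper we prove three main results.
\begin{enumerate}
\item For $q=2$, $n=2k$ and $k\geq 4$, the negative answer of \cite{CPSZ} extends from monomials to all $k$-dimensional subspaces $U$ (Theorem \ref{thm:binary}). Thus $\G_q(2k,k)$ contains a Sidon space if and only if $q\geq 3$ or $k\leq 3$.
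\item For every $q>144$ there is no Sidon space in $\G_q(11,5)$ (Theorem \ref{thm:five}). So Conjecture \ref{conj} cannot be repaired by assuming that $n>2k$, that $q$ is large, or both.
\item If $q$ is odd and $5\mid n$, there is a Sidon space in $\G_q(n,2n/5)$ (Theorem \ref{thm:construction}).
\end{enumerate}
We also widen the third range above to $k\leq (n+7)/4$ for $q\geq 5$. This shows that, for $q>144$, the pair $(n,k)=(11,5)$ is the only exception with $k\leq 5$. None of the proofs relies on a computer.

\section{Quadratic forms and plane curves}

The \textbf{rank} of a quadratic form over $\fq$ is the least number of variables in which it can be written after a linear change of coordinates. A form of rank $3$ is equivalent to $X_1X_3-\lambda X_2^2$ for some $\lambda\in\fq^*$. A form of rank $4$ is \textbf{hyperbolic} if it is equivalent to $X_1X_4-X_2X_3$, and \textbf{elliptic} otherwise. We will use the following classical facts, valid in every characteristic; see \cite[Chapter 1]{HT}.
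\begin{itemize}
\item In $\PG(4,q)$, a form of rank $5$ has $q^3+q^2+q+1$ zeros, and an elliptic form of rank $4$ has $q^3+q+1$ zeros.
\item A form in five variables has rank $5$ if and only if its \textbf{half-discriminant} is nonzero. This is a homogeneous polynomial over $\mathbb{Z}$, of degree $5$ in the coefficients of the form.
\item Up to scalars, there are $\frac12(q^2-q)$ irreducible forms in two variables, $q^5-q^2$ forms of rank $3$ in three variables, and $\frac12q^4(q^2+1)(q^3-1)$ hyperbolic forms in four variables.
\end{itemize}

Let $\mathbf{v}=(v_1,\ldots,v_k)$ be a basis of $V\in\G_q(n,k)$, and let $I(\mathbf{v})$ be the space of quadratic forms $Q\in\fq[X_1,\ldots,X_k]$ with $Q(\mathbf{v})=0$. Then
\begin{equation}\label{eq:dimI}
\dim_{\fq}(I(\mathbf{v}))=\binom{k+1}{2}-\dim_{\fq}(V^2).
\end{equation}
The idea of reading the Sidon property on $I(\mathbf{v})$ comes from \cite{BSZ}. We include the short proof.

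\begin{lemma}\label{lem:forms}
The subspace $V$ is a Sidon space if and only if each nonzero form in $I(\mathbf{v})$ either has rank at least $5$ or is elliptic of rank $4$.
\end{lemma}
\begin{proof}
The excluded forms are precisely the nonzero forms $L_1L_2-L_3L_4$, with $L_i$ linear over $\fq$ (possibly zero). Moreover, $L\mapsto L(\mathbf{v})$ is a bijection from the linear forms onto $V$.
Assume that $V$ is a Sidon space and that $L_1L_2-L_3L_4\in I(\mathbf{v})$. If one of the two products is zero, so is the other, as $\fqn$ is a field. Otherwise $L_3L_4=\lambda L_1L_2$ for some $\lambda\in\fq$, and evaluation at $\mathbf{v}$ gives $\lambda=1$. In both cases the form is zero.
Conversely, if $I(\mathbf{v})$ contains no excluded form, then a relation $ab=cd$ in $V$ lifts to an identity $L_1L_2=L_3L_4$, and unique factorization applies.
\end{proof}

We will also need the Weil bound for possibly singular curves.

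\begin{theorem}\cite{AP}\label{thm:weil}
An absolutely irreducible projective plane curve of degree $d$ defined over $\fq$ has at least $q+1-(d-1)(d-2)\sqrt q$ points over $\fq$.
\end{theorem}

\section{Binary Sidon spaces in quadratic extensions}\label{sec:binary}

Throughout this section $k\geq 4$ and $h=2^{k-1}$. We assume that $V\in\G_2(2k,k)$ is a Sidon space, and we derive a contradiction by studying
\[E=\{\alpha\in\F_{2^{2k}}^*\colon V\cap\alpha V=\{0\}\}.\]
This set corresponds to the invertible elements of a binary rank-metric code of $k\times k$ matrices with minimum distance $k-1$. Sheekey \cite{Sheekey} exploited the scarcity of such elements in MRD codes. Here too $E$ is small, and we handle it with a logarithmic derivative, in the spirit of R\'edei's work on lacunary polynomials \cite{Redei}.

\begin{notation}
Put $s_j=\sum_{\alpha\in E}\alpha^j$, and let $\wt(j)$ be the number of ones in the binary expansion of $j\geq 0$. The symbol $O(X^{-t})$ stands for a Laurent series in $1/X$ all of whose exponents are at most $-t$.
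\end{notation}

\begin{lemma}\label{lem:E}
The following hold:
\begin{itemize}
\item[i)] $|E|=6h-4$;
\item[ii)] $E$ is invariant under $\alpha\mapsto\alpha^{-1}$ and under $\alpha\mapsto\alpha+1$;
\item[iii)] if $0\leq j<2^{2k}$ and $\wt(j)\neq k$, then $s_j=0$.
\end{itemize}
\end{lemma}
\begin{proof}
i) An element $\alpha\notin\{0,1\}$ lies outside $E$ if and only if $\alpha=a/b$ for two distinct nonzero $a,b\in V$. By the Sidon property, $\alpha$ determines the pair $(a,b)$. Hence $|E|=4h^2-2-(2h-1)(2h-2)=6h-4$.

ii) Invariance under inversion is clear. Consider the $\F_2$-linear map
\[M_\alpha\colon v\in V\mapsto \alpha v+V\in \F_{2^{2k}}/V\]
between two spaces of dimension $k$. It is invertible if and only if $\alpha\in E$, and $M_{\alpha+1}=M_\alpha$.

iii) Once bases are fixed, $\det(M_\alpha)\in\F_2$ is the indicator function of $E$, so that
\[s_j=\sum_{\alpha\in\F_{2^{2k}}}\det(M_\alpha)\,\alpha^j.\]
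In the coordinates $x_1,\ldots,x_{2k}\in\F_2$ of $\alpha$, the determinant is a polynomial of degree at most $k$, and $\alpha^j$ is a product of $\wt(j)$ linear forms. If $\wt(j)<k$, every monomial of the product misses a variable, so its sum over $\F_2^{2k}$ is zero. If $\wt(j)>k$, then ii) gives $s_j=s_{-j}=s_{2^{2k}-1-j}$, which vanishes because $\wt(2^{2k}-1-j)=2k-\wt(j)<k$.
\end{proof}

Let $P(X)=\prod_{\alpha\in E}(X+\alpha)$ and
\begin{equation}\label{eq:R}
R(X)=\frac{P'(X)}{P(X)}=\sum_{\alpha\in E}\frac1{X+\alpha}=\sum_{j\geq 0}s_jX^{-j-1}.
\end{equation}

\begin{lemma}\label{lem:derivative}
We have
\begin{equation}\label{eq:symm}
R(X+1)=R(X)\quad\text{and}\quad R(1/X)=X^2R(X).
\end{equation}
Moreover, $P'(X)=c(X^2+X)^{2h-2}$ for some $c\in\F_{2^{2k}}^*$.
\end{lemma}
\begin{proof}
Both identities follow from Lemma \ref{lem:E} ii). For the second one, use that $|E|$ is even and that
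\[\frac1{X^{-1}+\alpha}=X+\frac{X^2}{X+\alpha^{-1}}.\]
The least integer of weight $k$ is $2h-1$, so $R=O(X^{-2h})$ and $\deg(P')\leq 4h-4$. By \eqref{eq:symm}, $R$ then vanishes to order at least $2h-2$ at $0$, and hence also at $1$. Thus $(X^2+X)^{2h-2}$ divides $P'=RP$. Finally, $P'\neq 0$ because $P$ has simple roots.
\end{proof}

So $1/R$ has no poles outside $\{0,1,\infty\}$, and \eqref{eq:symm} permutes these three points. This determines $1/R$ up to a few constants.

\begin{proposition}\label{prop:shape}
Let $F=c/R$ and $Y=X^h$. There exist $a_0,a_1,b\in\F_{2^{2k}}$ such that $F=A(Y)+a_0X+B(Y)X^2$, where
\[A(Y)=Y^2+bY+b^2+\frac{b}{Y+1}+\frac1{Y^2+1},\qquad B(Y)=a_1+\frac b{Y^2+Y}+\frac1{(Y^2+Y)^2}.\]
\end{proposition}
\begin{proof}
The integers $j<5h-1$ of weight $k$ are $2h-1$ and $4h-1-2^i$, with $0\leq i\leq k-1$. By Lemma \ref{lem:derivative} the leading term of $R$ is $cX^{-2h}$, so Lemma \ref{lem:E} iii) gives
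\[R=cX^{-2h}\left(1+T+O(X^{-3h})\right),\quad\text{with}\quad T=\sum_{i=0}^{k-1}a_iX^{2^i-2h},\]
for some $a_i\in\F_{2^{2k}}$. Put $b=a_{k-1}$ and $a_k=1$. Since $T^2=b^2X^{-2h}+O(X^{-3h})$ and $T^3=O(X^{-3h})$, inverting the series yields
\begin{equation}\label{eq:Finfty}
F=H+O(X^{-h}),\quad\text{where}\quad H=b^2+\sum_{i=0}^{k}a_iX^{2^i}.
\end{equation}
By \eqref{eq:symm} we have $F(X)=X^2F(1/X)$, so \eqref{eq:Finfty} shows that the polar part of $F$ at $0$ is $G(X)=\sum_{i=2}^ka_iX^{2-2^i}$. As $F(X+1)=F(X)$, the polar part at $1$ is $G(X+1)$. The function $F=P/(X^2+X)^{2h-2}$ has no other finite pole, and therefore
\begin{equation}\label{eq:partial}
F=H+G(X)+G(X+1)=H+\sum_{i=2}^ka_i\frac{X^{2^i}+X^2}{(X^2+X)^{2^i}}.
\end{equation}
The $i$-th fraction in this sum has leading term $X^{-2^i}$, while the whole sum is $O(X^{-h})$ by \eqref{eq:Finfty}. Hence $a_i=0$ for $2\leq i\leq k-2$. Substituting $X^h=Y$ and $(X^2+X)^h=Y^2+Y$ in \eqref{eq:partial} gives the assertion.
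\end{proof}

Two more power sums now produce the contradiction.

\begin{theorem}\label{thm:binary}
If $k\geq 4$, then $\G_2(2k,k)$ contains no Sidon space.
\end{theorem}
\begin{proof}
Suppose that $V$ is such a space. By Proposition \ref{prop:shape},
\[\frac Rc=\sum_{j\geq 0}\frac{(a_0X+B(Y)X^2)^j}{A(Y)^{j+1}}.\]
Expand $B$ and $1/A$ in powers of $1/Y$. The $j$-th summand becomes a combination of monomials $X^tY^{-e}=X^{t-eh}$ with $j\leq t\leq 2j$ and $e\geq 2j+2$. If $j\geq 1$ and $h$ divides $t-eh$, then $2j\geq t\geq h$, and so
\[t-eh\leq -2j(h-1)-2h\leq -h(h+1)\leq -9h,\]
because $h\geq 8$. Consequently the coefficients of $X^{-6h}$ and $X^{-7h}$ come only from the summand with $j=0$, which is
\[
\begin{aligned}
\frac1{A(Y)}&=\frac{Y^2+1}{Y^4+bY^3+(b^2+1)Y^2+b^2+b+1}\\
&=Y^{-2}+bY^{-3}+(b^3+b)Y^{-5}+(b^4+b+1)Y^{-6}+(b^3+b)Y^{-7}+\cdots.
\end{aligned}
\]
Comparing with \eqref{eq:R}, we get
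\[s_{6h-1}=c(b^4+b+1)\quad\text{and}\quad s_{7h-1}=c\,b(b+1)^2.\]
The integers $6h-1=5h+(h-1)$ and $7h-1=6h+(h-1)$ have weight $k+1$ and are smaller than $2^{2k}$. By Lemma \ref{lem:E} iii), both power sums are zero. The second equation gives $b\in\{0,1\}$, and then the first one gives $c=0$, a contradiction.
\end{proof}

\begin{remark}\label{rk:k3}
The bound on $k$ is sharp. If $\alpha^6=\alpha+1$, then $I((1,\alpha,\alpha^4))=\{0\}$, so $\langle 1,\alpha,\alpha^4\rangle_{\F_2}$ is a Sidon space in $\F_{2^6}$. This example is due to Etzion and Vardy \cite{EV}. For $k=2$ one can take $\langle 1,\alpha\rangle_{\F_2}$ with $\alpha\in\F_{16}\setminus\F_4$.
\end{remark}

Together with Remark \ref{rk:k3} and \cite[Theorem 16]{RRT}, Theorem \ref{thm:binary} settles the case $n=2k$.

\begin{corollary}\label{cor:half}
There is a Sidon space in $\G_q(2k,k)$ if and only if $q\geq 3$ or $k\leq 3$.
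\end{corollary}

\begin{remark}
Let $k\geq 4$. In the language of \cite{CPSZ}, no linearized polynomial over $\F_{2^k}$ is a Sidon space polynomial with respect to any $\gamma\in\F_{2^{2k}}\setminus\F_{2^k}$. In the language of codes, Theorem \ref{thm:codes} shows that the full-length orbit codes of minimum distance $2k-4$ found in \cite{CGPZ} have the best possible distance among the full-length orbits in $\G_2(2k,k)$.
\end{remark}

\section{Sidon spaces of dimension five}

In view of Corollary \ref{cor:half}, one might hope that Conjecture \ref{conj} fails only for $q=2$ and $n=2k$. We now show that this is not so. The starting point is a double count, which is an instance of the MacWilliams-type identities for quadratic forms; see \cite{BSZ,Schmidt}.

\begin{lemma}\label{lem:web}
Let $\mathcal{W}$ be a $4$-dimensional space of quadratic forms in five variables over a finite field $\F_r$, in which each nonzero form has rank $5$ or is elliptic of rank $4$. Let $N$ be the number of forms of rank $4$ in $\mathcal{W}$, up to scalars, and let $z$ be the number of common zeros of $\mathcal{W}$ in $\PG(4,r)$. Then $(N,z)=(r,0)$ or $(N,z)=(0,1)$.
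\end{lemma}
\begin{proof}
Put $\theta_i=1+r+\cdots+r^i$. The space $\mathcal{W}$ defines $\theta_3$ quadrics. Of these, $N$ have $\theta_3-r^2$ points and the others have $\theta_3$ points. A common zero lies on all $\theta_2+r^3$ quadrics, and any other point lies on $\theta_2$ of them. Hence
\[\theta_3^2-r^2N=\theta_4\theta_2+r^3z.\]
Since $\theta_3^2-\theta_4\theta_2=r^3$, we get $N=r(1-z)$.
\end{proof}

So the half-discriminant defines a quintic surface with very few points. The next lemma shows that its equation must be a norm form. Menichetti \cite{Menichetti} used the same principle for determinants of semifields of prime dimension.

\begin{lemma}\label{lem:quintic}
Let $q>144$ and let $\delta\in\fq[t_1,\ldots,t_4]$ be a homogeneous polynomial of degree $5$ with at most $q$ zeros in $\PG(3,q)$. Then there exist $\varepsilon\in\fq^*$ and $\omega_1,\ldots,\omega_4\in\F_{q^5}$ such that
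\begin{equation}\label{eq:norm}
\delta=\varepsilon\prod_{i=0}^4\left(\omega_1^{q^i}t_1+\cdots+\omega_4^{q^i}t_4\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the surface $\delta=0$ over $\overline{\F}_q$. Among the $q^2+q+1$ lines of $\PG(3,q)$ through a point outside $\mathcal{S}$, choose a line $\ell$ containing no $\fq$-point of $\mathcal{S}$. The restriction of $\delta$ to $\ell$ has no linear factor over $\fq$, so it is either irreducible or a product of irreducible factors of degrees $2$ and $3$. Thus $\ell$ meets $\mathcal{S}$ in five distinct points $P_1,\ldots,P_5$. Each $P_i$ is a simple point of $\mathcal{S}$, and the tangent plane $\tau_i$ at $P_i$ meets $\ell$ only in $P_i$.

Of the $q+1$ planes of $\PG(3,q)$ through $\ell$, at most $q/2$ contain two or more $\fq$-points of $\mathcal{S}$. Let $\pi$ be one of the remaining planes, of which there are more than five. Since $q+1-12\sqrt q>1$, Theorem \ref{thm:weil} shows that $\delta|_\pi$ has no absolutely irreducible factor defined over $\fq$. So each irreducible factor of $\delta|_\pi$ over $\fq$ splits into at least two conjugate factors of equal degree. In particular, the degrees of the factors over $\fq$ are $5$, or $2$ and $3$. As these numbers are prime, $\mathcal{S}\cap\pi$ is a union of lines.

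For each $i$, the plane $\pi$ therefore contains a line of $\mathcal{S}$ through $P_i$, and this line lies in $\tau_i$. Different planes $\pi$ give different lines, because $\ell\not\subseteq\mathcal{S}$. Hence $\tau_i$ contains more than five lines of $\mathcal{S}$, and so $\tau_i\subseteq\mathcal{S}$. It follows that $\mathcal{S}=\tau_1\cup\cdots\cup\tau_5$.

The Frobenius map permutes the planes $\tau_i$ as it permutes the points $P_i$. Two planes forming an orbit would meet in a line with $q+1$ points over $\fq$, which is impossible. Hence the five planes form a single orbit, which gives \eqref{eq:norm}.
\end{proof}

We now apply Lemma \ref{lem:web} twice, first over $\fq$ and then over $\fqn$.

\begin{theorem}\label{thm:five}
Let $q>144$ and suppose that $5\nmid n$. Then every Sidon space $V\in\G_q(n,5)$ satisfies $\dim_{\fq}(V^2)\geq 12$. In particular, $\G_q(11,5)$ contains no Sidon space.
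\end{theorem}
\begin{proof}
Suppose that $\dim_{\fq}(V^2)\leq 11$, and let $\mathbf{v}=(v_1,\ldots,v_5)$ be a basis of $V$. By \eqref{eq:dimI} there are linearly independent forms $Q_1,\ldots,Q_4\in I(\mathbf{v})$. Let $\delta(t_1,\ldots,t_4)$ be the half-discriminant of $t_1Q_1+\cdots+t_4Q_4$. By Lemmas \ref{lem:forms} and \ref{lem:web}, the number $N$ of zeros of $\delta$ in $\PG(3,q)$ is $0$ or $q$, so $\delta$ has the form \eqref{eq:norm}.

These zeros are the solutions over $\fq$ of $\omega_1t_1+\cdots+\omega_4t_4=0$, and so they form a projective subspace. No projective subspace has exactly $q$ points. Hence $N=0$, that is, $\omega_1,\ldots,\omega_4$ are linearly independent over $\fq$. Since $5\nmid n$, the fields $\F_{q^5}$ and $\fqn$ are linearly disjoint over $\fq$. Thus $\omega_1^{q^i},\ldots,\omega_4^{q^i}$ are linearly independent over $\fqn$ for every $i$, and $\delta$ has no zero in $\PG(3,q^n)$.

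Every nontrivial $\fqn$-combination of $Q_1,\ldots,Q_4$ therefore has rank $5$. By Lemma \ref{lem:web} with $r=q^n$, these forms have exactly one common zero in $\PG(4,q^n)$. However, $(v_1:\cdots:v_5)$ and $(v_1^q:\cdots:v_5^q)$ are common zeros, and they are distinct because $v_2/v_1\notin\fq$. This is a contradiction.
\end{proof}

\begin{remark}
The assumption $5\nmid n$ is needed, since for $5\mid n$ and $n\geq 10$ the constructions of \cite{RRT} give $\dim_{\fq}(V^2)=10$. The value $12$ is attained by the $5$-dimensional subspaces of a Sidon space in $\G_q(12,6)$.
\end{remark}

\section{Constructions of Sidon spaces}

Roth, Raviv and Tamo \cite{RRT} evaluate the polynomials $u+u^qX$ at an element $\gamma$ and use unique factorization. In these polynomials the Frobenius map ties the value at $\infty$ to the value at $0$. We follow their strategy with cubic polynomials, tying the first derivatives as well.

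\begin{definition}
Let $q$ be odd, let $\nu$ be a non-square of $\fqm$ and let $\mu\in\fqm$. We denote by $W_{\mu,\nu}$ the $2m$-dimensional $\fq$-subspace
\[\{u+vX+(\mu u^q-\nu v^q)X^2+u^qX^3\colon u,v\in\fqm\}\]
of $\fqm[X]$.
\end{definition}

Write $a^\sigma$ for the result of raising the coefficients of $a\in\fqm(X)$ to the $q$-th power. Every $a\in W_{\mu,\nu}$ satisfies
\begin{equation}\label{eq:glue}
X^3a(1/X)\equiv(1+\mu X)\,a^\sigma(-\nu X)\pmod{X^2}.
\end{equation}
As usual, the degree of a rational function in lowest terms is the larger of the degrees of its numerator and denominator.

\begin{lemma}\label{lem:ratio}
Let $a,c\in W_{\mu,\nu}$ be nonzero and let $\varphi=a/c$.
\begin{itemize}
\item[i)] If $\varphi$ is constant, then $\varphi\in\fq$.
\item[ii)] If $\varphi$ has degree one, then $c(0)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Let $c=u+vX+\cdots$. Comparing the coefficients of $X^3$ in $a=\varphi c$ if $u\neq 0$, and those of $X^2$ if $u=0$, we get $\varphi^q=\varphi$.

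ii) Suppose that $c(0)\neq 0$. Then $c$ has degree $3$, so $\varphi$ has no pole at $0$ or at $\infty$. Hence
\[\varphi=\frac{y_0+y_1X}{z_0+z_1X},\quad\text{with}\quad z_0z_1\neq 0\quad\text{and}\quad\Delta=y_1z_0-y_0z_1\neq 0.\]
Dividing \eqref{eq:glue} for $a$ by \eqref{eq:glue} for $c$, we obtain $\varphi(1/X)\equiv\varphi^\sigma(-\nu X)\pmod{X^2}$ in $\fqm[[X]]$. The coefficients of $X$ give
\[-\frac{\Delta}{z_1^2}=-\nu\frac{\Delta^q}{z_0^{2q}},\quad\text{that is}\quad \nu=\Delta^{1-q}\left(\frac{z_0^q}{z_1}\right)^2.\]
As $q$ is odd, $\nu$ is a square in $\fqm$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:poly}
If $a,b,c,d\in W_{\mu,\nu}$ are nonzero and $ab=cd$ in $\fqm[X]$, then $\{a\fq,b\fq\}=\{c\fq,d\fq\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:ratio} i), it is enough to show that $a/c$ or $a/d$ is constant. Write $a=f_1g_1$ and $c=f_1g_2$ with $g_1$ and $g_2$ coprime. Then $d=f_2g_1$ and $b=f_2g_2$ for some polynomial $f_2$. All four products $f_ig_j$ have degree at most $3$, so one of $a/c=g_1/g_2$ and $a/d=f_1/f_2$ has degree at most one.

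Up to exchanging $c$ and $d$, the only case left is the one in which $a/c=d/b$ has degree one. Lemma \ref{lem:ratio} ii), applied to $a/c$, $c/a$, $d/b$ and $b/d$, shows that all four polynomials vanish at $0$. So each of them has the form $X(v-\nu v^qX)$ with $v\neq 0$. By unique factorization, $a$ is a constant multiple of $c$ or of $d$.
\end{proof}

The products have degree up to six, so evaluation at an element of degree five could create new relations. The parameter $\mu$ allows us to avoid them.

\begin{theorem}\label{thm:construction}
Let $q$ be odd, let $\fqn=\fqm(\gamma)$ with $n/m\geq 5$, and let $\nu$ be a non-square of $\fqm$. For all but at most $\frac{q^m-1}{q-1}$ elements $\mu\in\fqm$, the subspace
\[V=\{u+v\gamma+(\mu u^q-\nu v^q)\gamma^2+u^q\gamma^3\colon u,v\in\fqm\}\]
is a Sidon space in $\G_q(n,2m)$. If $n/m\geq 7$, this holds for every $\mu$.
\end{theorem}
\begin{proof}
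The dimension is $2m$ because $1,\gamma,\gamma^2,\gamma^3$ are linearly independent over $\fqm$. Consider the $\fq$-space
\[\mathcal{Z}=\left\{f=\sum_{i=0}^6f_iX^i\in\fqm[X]\colon f(\gamma)=0,\ f_6=f_0^q\right\},\]
which does not depend on $\mu$. If $f\in\mathcal{Z}$ and $f_0=0$, then $f/X$ has degree at most $4$ and vanishes at $\gamma$, so $f=0$. Hence $|\mathcal{Z}|\leq q^m$, and each nonzero $f\in\mathcal{Z}$ satisfies
\begin{equation}\label{eq:mu}
f_5=2\mu f_0^q-\nu f_1^q
\end{equation}
for exactly one $\mu$. This value is the same for all nonzero $\fq$-multiples of $f$. We discard the values so obtained. There are at most $\frac{q^m-1}{q-1}$ of them, and none if $n/m\geq 7$, since then $\mathcal{Z}=\{0\}$.

Let $\mu$ be any other element, and let $a,b,c,d\in W_{\mu,\nu}$ be nonzero with $a(\gamma)b(\gamma)=c(\gamma)d(\gamma)$. By \eqref{eq:glue}, the polynomial $f=ab-cd$ satisfies
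\[X^6f(1/X)\equiv(1+2\mu X)f^\sigma(-\nu X)\pmod{X^2}.\]
This means that $f_6=f_0^q$ and that \eqref{eq:mu} holds. So $f\in\mathcal{Z}$, and our choice of $\mu$ forces $f=0$. Proposition \ref{prop:poly} completes the proof.
\end{proof}

\begin{corollary}
If $q$ is odd and $5\mid n$, then Conjecture \ref{conj} holds for all $k\leq 2n/5$. If $q$ is odd and $7\mid n$, it holds for all $k\leq 2n/7$.
\end{corollary}

For instance, $\F_{q^{25}}$ contains a Sidon space of dimension $10$ for every odd $q$, while the three ranges listed in the Introduction give dimension $5$.

\subsection{Extensions of arbitrary degree}

For general $n$, Lemma \ref{lem:forms} and a standard union bound improve the constant in the greedy bound $n\geq 4k+2$ of \cite[Theorem 19]{RRT}.

\begin{proposition}\label{prop:random}
Let $k\geq 4$. If $n\geq 4k-4$, or if $q\geq 5$ and $n\geq 4k-7$, then $\G_q(n,k)$ contains a Sidon space.
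\end{proposition}
\begin{proof}
Choose $\mathbf{v}$ uniformly among the $\fq$-linearly independent $k$-tuples in $\fqn$. A product of two nonzero linear forms over $\fq$ never vanishes at $\mathbf{v}$. By Lemma \ref{lem:forms}, we only have to avoid the irreducible forms of rank $2$, the forms of rank $3$ and the hyperbolic forms of rank $4$.

Fix such a form $Q$, of rank $r$. The distribution of $\mathbf{v}$ is invariant under $\mathrm{GL}(k,q)$, so we may assume that $Q$ is a form in $X_1,X_2$, or $X_1X_3-\lambda X_2^2$, or $X_1X_4-X_2X_3$. Given $v_1,\ldots,v_{r-1}$, there are at least $q^n-q^3$ equally likely values of $v_r$. At most two of them give $Q(\mathbf{v})=0$ if $r=2$, and at most one if $r\in\{3,4\}$.

The number of $r$-dimensional spaces of linear forms is at most
\[q^{r(k-r)}\prod_{i\geq 1}(1-q^{-i})^{-1}\leq \frac{q^{r(k-r)}}{1-q^{-1}-q^{-2}}.\]
Using the counts of Section 2, together with $k\geq 4$ and $n\geq 9$, the probability that $\mathbf{v}$ does not span a Sidon space is at most
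\[\frac{q^{2k-2}+q^{3k-4}+\frac12(1+q^{-2})q^{4k-7}}{(1-q^{-1}-q^{-2})(q^n-q^3)}\leq q^{4k-7-n}\cdot\frac{\frac12+q^{-1}+\frac12q^{-2}+q^{-3}}{(1-q^{-1}-q^{-2})(1-q^{-6})}.\]
The last fraction decreases with $q$. It is smaller than $8$ for $q=2$ and smaller than $1$ for $q=5$, and the assertion follows.
\end{proof}

\begin{corollary}
Let $q>144$, $3\leq k\leq 5$ and $n\geq 2k$. Then $\G_q(n,k)$ contains a Sidon space if and only if $(n,k)\neq(11,5)$.
\end{corollary}
\begin{proof}
Even $n$ is covered by \cite[Theorem 16]{RRT}, so let $n$ be odd. If $k=3$ and $\fqn=\fq(\alpha)$, then $I((1,\alpha,\alpha^3))=\{0\}$, as noted in \cite{CGPZ}. Proposition \ref{prop:random} covers $k=4$ with $n\geq 9$, and $k=5$ with $n\geq 13$. The remaining pair is excluded by Theorem \ref{thm:five}.
\end{proof}

\section{Conclusions and open problems}

We have decided, for all $q$ and $k$, whether $\F_{q^{2k}}$ contains a $k$-dimensional Sidon space. We have also shown that Conjecture \ref{conj} fails with $n>2k$ over every field with more than $144$ elements, and we have raised from $1/3$ to $2/5$ the ratio $k/n$ attained in infinitely many odd degrees. The largest dimension of a Sidon space in $\fqn$ is still undetermined in general when $n$ is odd or $q=2$. In particular, we leave the following questions open.

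\begin{itemize}
\item Let $k\geq 6$ and let $q$ be large. Does $\G_q(2k+1,k)$ contain a Sidon space? We expect that it does not. Our proof is specific to $k=5$, where the forms of rank at most $4$ make up a hypersurface.
\item Is there a constant $C$ such that $k\leq 2n/5+C$ for every Sidon space with $n$ odd and $q$ large with respect to $n$? By Theorem \ref{thm:construction}, the factor $2/5$ could not be lowered.
\item Theorem \ref{thm:construction} needs a non-square. Can the ratio $2/5$ be attained in characteristic two?
\item For $q\geq 3$, it remains to classify the Sidon spaces in $\G_q(2k,k)$ up to the equivalence introduced in \cite{CPSZ}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AP} Y.~Aubry and M.~Perret. A Weil theorem for singular curves. In \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, pages 1--7. De Gruyter, 1996.

\bibitem{BSZ} C.~Bachoc, O.~Serra, and G.~Z\'emor. An analogue of Vosper's theorem for extension fields. \emph{Math. Proc. Cambridge Philos. Soc.}, 163:423--452, 2017.

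\bibitem{CGPZ} C.~Castello, H.~Gluesing-Luerssen, O.~Polverino, and F.~Zullo. Quasi-optimal cyclic orbit codes. arXiv:2501.03802, 2025.

\bibitem{CPSZ} C.~Castello, O.~Polverino, P.~Santonastaso, and F.~Zullo. Constructions and equivalence of Sidon spaces. arXiv:2303.17306, 2023.

\bibitem{EV} T.~Etzion and A.~Vardy. Error-correcting codes in projective space. \emph{IEEE Trans. Inform. Theory}, 57:1165--1173, 2011.

\bibitem{GMT} H.~Gluesing-Luerssen, K.~Morrison, and C.~Troha. Cyclic orbit codes and stabilizer subfields. \emph{Adv. Math. Commun.}, 9:177--197, 2015.

\bibitem{HT} J.~W.~P. Hirschfeld and J.~A. Thas. \emph{General Galois Geometries}. Springer, 2016.

\bibitem{LLM} Y.~Li, H.~Liu, and S.~Mesnager. Constructions of constant dimension subspace codes. arXiv:2305.13913, 2023.

\bibitem{Menichetti} G.~Menichetti. $n$-dimensional algebras over a field with a cyclic extension of degree $n$. \emph{Geom. Dedicata}, 63:69--94, 1996.

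\bibitem{Redei} L.~R\'edei. \emph{Lacunary Polynomials over Finite Fields}. North-Holland, 1973.

\bibitem{RRT} R.~M. Roth, N.~Raviv, and I.~Tamo. Construction of Sidon spaces with applications to coding. \emph{IEEE Trans. Inform. Theory}, 64:4412--4422, 2018.

\bibitem{Schmidt} K.-U. Schmidt. Quadratic and symmetric bilinear forms over finite fields and their association schemes. \emph{Algebr. Comb.}, 3:161--189, 2020.

\bibitem{Sheekey} J.~Sheekey. Binary additive MRD codes with minimum distance $n-1$ must contain a semifield spread set. arXiv:1808.08854, 2018.

\bibitem{TMBR} A.-L. Trautmann, F.~Manganiello, M.~Braun, and J.~Rosenthal. Cyclic orbit codes. \emph{IEEE Trans. Inform. Theory}, 59:7386--7404, 2013.

\end{thebibliography}

\end{document}
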